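\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}

\def\go{G^{(0)}}
\def\cs{C^{\ast}}

\title[Corners of purely infinite simple groupoid $\cs$-algebras]{Corners of purely infinite simple groupoid $\cs$-algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05, 16S60}
\keywords{Properly infinite ring, purely infinite $C^*$-algebra, ample groupoid, corner, infinite projection.}

\begin{document}

\begin{abstract}
Let $G$ be a second-countable ample Hausdorff groupoid that is minimal and effective, and let $B(G)$ be the union of the corners $1_U\cs_r(G)1_U$ over the compact open sets $U$ of units. Brown, Clark and an Huef proved that $B(G)$ is algebraically properly infinite exactly when $\cs_r(G)$ is purely infinite simple. We give a short proof from the definitions, by showing that both properties are equivalent to one factorisation condition. Apart from the simplicity of $\cs_r(G)$, the analysis involved is a Neumann series and a polar decomposition.
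\end{abstract}

\maketitle

\section{Introduction}

Pure infiniteness was defined for simple $\cs$-algebras by Cuntz \cite{Cu} and for general $\cs$-algebras by Kirchberg and R{\o}rdam \cite{KR}. Its counterparts for rings were developed in \cite{AGP} and \cite{AGPS}, and \cite[Problem~8.4]{AGPS} asks whether the algebraic property passes from a dense subalgebra to the surrounding $\cs$-algebra.

Brown, Clark and an Huef \cite{BCH} studied this problem for the reduced $\cs$-algebra of a second-countable, minimal, effective, ample Hausdorff groupoid $G$. They introduced the dense subalgebra $B(G)$ formed by the corners $1_U\cs_r(G)1_U$. Their main result \cite[Theorem~4.7]{BCH} is that algebraic proper infiniteness of $B(G)$ is equivalent to $\cs_r(G)$ being purely infinite simple. Their proof treats the two directions by different methods. It draws on Cuntz comparison of positive elements \cite{KR,R92}, on the theorem that positive elements of purely infinite $\cs$-algebras are properly infinite \cite[Theorem~4.16]{KR}, on several lemmas from \cite{AGPS}, on simplicity of the Steinberg algebra, and on an argument extracted from the proof of \cite[Lemma~3.2]{BCS}.

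We prove the same theorem without any of these. Both directions come from one observation, Lemma~\ref{lem:absorb}: if an element $a$ of a simple $\cs$-algebra is algebraically infinite, then $p\oplus p$ factors exactly through $a$ for every projection $p$. In one direction we apply this to an element of $B(G)$, and in the other to an infinite projection. The only theorem about groupoids that we quote is the simplicity of $\cs_r(G)$, which is also quoted in \cite{BCH}.

The ingredients are classical, and our contribution is the way they are put together. Lemma~\ref{lem:absorb} rests on the fact that the elements absorbed by $a$ form an ideal; this is \cite[Lemma~2.5]{AGPS}, and is modelled on \cite[\S3]{KR}. Proposition~\ref{prop:A} is a non-unital, $2\times2$ form of the familiar criterion ``$xay=1$ is solvable for all $a\neq0$'', which goes back to Cuntz (see \cite[Exercise~5.7]{RLL}, and \cite[Theorem~1.6]{AGP} for rings), and its proof uses the standard devices for that criterion. The closest recent result is due to Bardadyn, Kwa\'sniewski and McKee \cite[Proposition~6.3]{BKM}, who characterise pure infiniteness of a simple Banach algebra through its corners. The theorem of \cite{BCH} could be extracted from these characterisations, but the work would then be done inside them, and we use none of them. In another direction, Sutradhar \cite{Su} proves an equivalence for dense subrings, closed under holomorphic functional calculus, of unital $\cs$-algebras of real rank zero.

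Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:factor} we prove the lemma and characterise pure infiniteness by a factorisation condition. In Section~\ref{sec:main} we show that the same condition characterises proper infiniteness of $B(G)$, which gives Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Our definitions agree with those in \cite{BCH}.

\subsection*{Algebraic preliminaries}
We write $x\oplus y$ for the block diagonal sum of square matrices, and $x^{\oplus n}$ for the sum of $n$ copies of $x$.

\begin{definition}
A ring $R$ is \emph{algebraically properly infinite} if for each nonzero $a\in R$ there are a column $\alpha\in M_{2,1}(R)$ and a row $\beta\in M_{1,2}(R)$ with $a\oplus a=\alpha a\beta$.
\end{definition}

\subsection*{$\cs$-algebraic preliminaries}
Let $A$ be a $\cs$-algebra, with unitisation $\tilde A$. Recall that a $\cs$-subalgebra $H$ is hereditary if and only if $HAH\subseteq H$ \cite[Theorem~3.2.2]{Murphy}.

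\begin{definition}
A projection $q\in A$ is \emph{infinite} if there is $v\in A$ with $v^*v=q$, $vv^*\leq q$ and $vv^*\neq q$. We call $A$ \emph{purely infinite simple} if it has no nontrivial closed ideals and each nonzero hereditary $\cs$-subalgebra contains an infinite projection.
\end{definition}

For square matrices $x,y$ over $A$, we write $x\precsim y$ if $x=\alpha y\beta$ for some rectangular matrices $\alpha,\beta$ over $\tilde A$. This is exact factorisation, with no limits and no positivity. The relation $\precsim$ is reflexive and transitive, it respects $\oplus$, and $y\precsim x\oplus y$. For a projection $p\in A$ and any $c\in A$,
\begin{equation}\label{eq:near}
\|p-c\|<1\quad\Longrightarrow\quad p\precsim c.
\end{equation}
Indeed, $\|p-pcp\|<1$, so the Neumann series gives an inverse $u$ for $pcp$ in $pAp$, and then $p=ucp$.

\subsection*{Groupoids and groupoid algebras}
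Let $G$ be a nonempty Hausdorff groupoid which is \emph{ample}, that is, has a basis of compact open bisections. It is \emph{minimal} if the only open invariant subsets of the unit space $\go$ are $\emptyset$ and $\go$. It is \emph{effective} if each nonempty compact open bisection disjoint from $\go$ contains an element whose range and source differ. We use the following standard theorem (\cite[Proposition~II.4.6]{Renault}; see also \cite[\S4.3]{Sims}):
\begin{equation}\label{eq:simple}
\text{if $G$ is second-countable, minimal and effective, then $\cs_r(G)$ is simple.}
\end{equation}

For nonempty compact open $U\subseteq\go$, the characteristic function $1_U$ is a nonzero projection in $\cs_r(G)$. These sets $U$ are directed by inclusion, and the corners $1_U\cs_r(G)1_U$ increase with $U$. So
\[
B(G):=\bigcup_U 1_U\cs_r(G)1_U
\]
is a subalgebra. If $f\in C_c(G)$, then $1_Uf1_U=f$ as soon as $U$ contains the range and source of the support of $f$. Since $C_c(G)$ is dense, $1_Ua1_U\to a$ for every $a\in\cs_r(G)$.

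\section{Factorisation in simple $\cs$-algebras}\label{sec:factor}

The condition on a $\cs$-algebra $A$ that links the two sides of the theorem is
\begin{equation}\label{eq:F}
p\oplus p\precsim a\quad\text{for every projection $p\in A$ and every nonzero $a\in A$.}\tag{F}
\end{equation}

\begin{lemma}\label{lem:absorb}
Let $A$ be a simple $\cs$-algebra. Suppose that $a,t\in A$ satisfy $t\neq0$ and $a\oplus t\precsim a$. Then $p\oplus p\precsim a$ for every projection $p\in A$.
\end{lemma}

\begin{proof}
Iterating $a\oplus t\precsim a$ gives $a\oplus t^{\oplus m}\precsim a$, and hence $t^{\oplus m}\precsim a$, for all $m\geq1$. The ideal generated by $t$ is dense, so it contains an element $c=\sum_{i=1}^n x_ity_i$, with $x_i,y_i\in\tilde A$, such that $\|p-c\|<1$. By \eqref{eq:near},
\[
p\precsim c=(x_1\ \cdots\ x_n)\,t^{\oplus n}\,(y_1\ \cdots\ y_n)^{T}\precsim t^{\oplus n}.
\]
Thus $p\oplus p\precsim t^{\oplus 2n}\precsim a$.
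\end{proof}

\begin{prop}\label{prop:A}
Let $A$ be a simple $\cs$-algebra containing a nonzero projection. Then $A$ is purely infinite simple if and only if it satisfies \eqref{eq:F}.
\end{prop}

\begin{proof}
Suppose that $A$ is purely infinite simple, and fix a nonzero $a\in A$. The nonzero hereditary subalgebra $\overline{a^*Aa}$ contains an infinite projection $q$. Since $q$ is within distance less than $1$ of some $a^*xa$, \eqref{eq:near} gives $q\precsim a^*xa\precsim a$. Choose $v$ such that $v^*v=q$ and $t:=q-vv^*$ is a nonzero projection. Then $qv=v$ and $tv=0$, so
\[
q\oplus t=\begin{pmatrix}v^*\\ t\end{pmatrix}q\begin{pmatrix}v& t\end{pmatrix}\precsim q.
\]
By Lemma~\ref{lem:absorb}, $p\oplus p\precsim q\precsim a$ for every projection $p$.

Conversely, suppose that \eqref{eq:F} holds. We claim that for each nonzero projection $p$ and each nonzero $h\in A$,
\begin{equation}\label{eq:isom}
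\text{there are $w_1,w_2\in hAp$ with $w_i^*w_j=\delta_{ij}\,p$.}
\end{equation}
Put $e:=p\oplus p$, write $e=\alpha h\beta$, and consider the row $z:=h\beta e$. Since $\alpha z=e$, we have $e=z^*\alpha^*\alpha z\leq\|\alpha^*\alpha\|\,z^*z$. Thus $z^*z$ is invertible in $M_2(pAp)$, and the row $(w_1\ \,w_2):=z(z^*z)^{-1/2}$ satisfies \eqref{eq:isom}.

Now let $H$ be a nonzero hereditary subalgebra. Apply \eqref{eq:isom} to any nonzero projection $p\in A$ and any nonzero positive $h\in H$. Then $q:=w_1w_1^*$ is a nonzero projection in $hAh\subseteq H$. Applying \eqref{eq:isom} with $q$ in place of both $p$ and $h$ gives $s_1,s_2\in qAq$ with $s_i^*s_j=\delta_{ij}\,q$. So $s_1^*s_1=q$, while $s_1s_1^*$ and $s_2s_2^*$ are orthogonal nonzero subprojections of $q$. Hence $q$ is infinite.
\end{proof}

\section{The dense subalgebra $B(G)$}\label{sec:main}

\begin{prop}\label{prop:B}
Let $G$ be an ample Hausdorff groupoid such that $A:=\cs_r(G)$ is simple. Then $B(G)$ is algebraically properly infinite if and only if $A$ satisfies \eqref{eq:F}.
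\end{prop}

\begin{proof}
Suppose that $B(G)$ is algebraically properly infinite, and fix a nonzero $a\in A$. Choose $U$ such that $b:=1_Ua1_U\neq0$. Then $b\oplus b\precsim b$, so Lemma~\ref{lem:absorb} gives $p\oplus p\precsim b\precsim a$ for every projection $p$.

Conversely, suppose that \eqref{eq:F} holds, and fix a nonzero $a\in B(G)$. Then $a=pap$ for some $p=1_U$, so $a\precsim p$ and
\[
a\oplus a\precsim p\oplus p\precsim a.
\]
Write $a\oplus a=\alpha a\beta$. Because $a=pap$, this equation still holds after each entry $c$ of $\alpha$ and $\beta$ is replaced by $pcp\in B(G)$.
\end{proof}

We now have the main theorem of \cite{BCH}.

\begin{thm}[Brown, Clark and an Huef]\label{thm:main}
For a second-countable, minimal, effective, ample Hausdorff groupoid $G$, the ring $B(G)$ is algebraically properly infinite if and only if the $\cs$-algebra $\cs_r(G)$ is purely infinite simple.
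\end{thm}

\begin{proof}
The algebra $\cs_r(G)$ is simple by \eqref{eq:simple}, and it contains the nonzero projections $1_U$. By Propositions~\ref{prop:A} and~\ref{prop:B}, each of the two properties is equivalent to \eqref{eq:F}.
\end{proof}

\begin{remarks}
Neither of the following comments is needed for the theorem.
\begin{enumerate}
\item The groupoid served only to provide simplicity and the projections $1_U$. The same proof shows that a nonzero simple $\cs$-algebra $A$ with an increasing approximate unit $(p_\lambda)$ of projections is purely infinite simple if and only if $\bigcup_\lambda p_\lambda Ap_\lambda$ is algebraically properly infinite.

\item The introduction to \cite{BCH} notes that the forward implication holds without minimality or effectiveness. Pure infiniteness is then meant in the sense of Kirchberg and R{\o}rdam, which agrees with ours for simple algebras \cite[Propositions~4.7 and~5.4]{KR}. This version also has a short proof. Suppose that $B(G)$ is algebraically properly infinite, let $a\in\cs_r(G)$ be positive, and put $a_U:=1_Ua1_U$. Then $a_U\oplus a_U\precsim a_U\precsim a$ and $a_U\to a$, so $a\oplus a$ is a norm limit of matrices $\alpha a\beta$. By \cite[Proposition~2.4]{R92}, it is then a limit of matrices $\gamma a\gamma^*$. By \cite[Theorem~4.16]{KR}, a $\cs$-algebra in which this holds for all positive $a$ is purely infinite.
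\end{enumerate}
\end{remarks}

\end{document}
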